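\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,cite}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ann}{\mathrm{Ann}}

\title{\bf Gravitational Blocks, Anomalies and\\ the Existence of Spindle Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study GK geometries in which a simply connected Sasaki-Einstein manifold $X$, toric or not, is fibred over a spindle with general flavour and baryonic fluxes. We eliminate the K\"ahler class from the gravitational block formula of Boido, Gauntlett, Martelli and Sparks, leaving a single function on the dual of the equivariant cohomology group $H^2_T(X)$. For AdS$_3$ solutions of type IIB supergravity we prove that this function is the cubic 't~Hooft anomaly of AdS$_5\times X$. This extends the off-shell equivalence with $c$-extremization from toric $X$ to all $X$. We then prove that the solutions exist, for every $X$ and in every dimension, when the fluxes lie in an open cone around the universal anti-twist. Irregular $X$ are included, as are AdS$_2$ solutions of $D=11$ supergravity. Finally, we give twist and anti-twist examples with positive R-charges and central charge for which there is no solution, disproving a conjectured existence criterion.
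\end{abstract}

\tableofcontents

\section{Introduction}

Supersymmetric AdS$_3\times Y_7$ solutions of type IIB supergravity with five-form flux \cite{Kim}, and AdS$_2\times Y_9$ solutions of $D=11$ supergravity with electric flux \cite{KimPark}, are governed by GK geometry \cite{GK}. Their equation of motion is a sixth order PDE for a transverse K\"ahler metric, and it can rarely be solved explicitly. The central charge or entropy of a solution can nevertheless be found from a finite-dimensional extremal problem \cite{CGMS}. For toric Sasaki-Einstein five-manifolds fibred over a Riemann surface this problem was analysed in \cite{GMS}, and shown in \cite{HZ19} to coincide with $c$-extremization \cite{BB}.

Branes can also wrap a spindle $\mathbb{WCP}^1_{[m_-,m_+]}$ \cite{D3,M2}, preserving supersymmetry by a twist or an anti-twist \cite{FGS}. Boido, Gauntlett, Martelli and Sparks \cite{BGMS} showed that when a Sasaki-Einstein manifold $X$ is fibred over a spindle, the supersymmetric action is a difference of two master volumes, one for each pole. This derived the gravitational blocks proposed in \cite{HHZ19,HHZ21}. Their blocks still depend on a K\"ahler class, which has to be traded for the fluxes. They did this for a restricted ``flavour twist'' and for toric $X_5$, and in the toric case they proved agreement with $c$-extremization. The toric theory has since been recast using the equivariant volume \cite{MZ,CFMZ}. Hosseini and Zaffaroni \cite{HZ25a,HZ25b} have also incorporated baryonic charges for toric $X_7$, by a Legendre transform of the master volume.

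These calculations assume that a solution exists. Spindle solutions are known explicitly for spheres, and for the universal anti-twist with quasi-regular $X$. They are known numerically for a few homogeneous $X$ with baryonic flux (see {\it e.g.} \cite{Suh,HS}). It was conjectured in \cite{BGMS} that for toric $X_5$ a solution exists precisely when the R-charges at the poles have the correct signs. A general theory of the PDE was begun by Apostolov, Lahdili and Lee \cite{ALL}. On a fixed K\"ahler orbifold they proved openness, under a change of K\"ahler class, for a relaxed ``extremal'' equation. New solutions have also been obtained by resolution and blowing up \cite{ALLR}. These results do not produce spindle solutions for a general fibre, where a change of flux changes both the R-symmetry foliation and the topology.

Our aim is to remove the toric assumption, and to prove existence in an open range of fluxes. The plan of the paper, and the main results, are as follows.

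Section \ref{sec:setup} presents the fibrations as quotients of $S^3\times X$. In section \ref{sec:blocks} we define, for any $X$ with maximal torus $T$, a function $F$ on $\fg=H^2_T(X)^*$. The flavour and baryonic fluxes combine into one vector $\fp\in\fg$, and we prove that the extremal problem is that of
\begin{equation}\label{introG}
\boxed{\;G=\frac{F(\Delta^+)-F(\Delta^-)}{\eps}\,,\qquad \Delta^+-\Delta^-=\eps\,\fp\;}
\end{equation}
subject to one linear constraint. For toric $X$, the function $F$ and its role as a block are due to \cite{HZ25a,HZ25b}.

In section \ref{sec:anomaly} we prove that for every $X_5$
\begin{equation}\label{introC}
\boxed{\;3N^2F(\Delta)=\mathrm{tr}\,\Delta^3\;}
\end{equation}
where the right hand side is the large $N$ 't~Hooft anomaly computed by Benvenuti, Pando Zayas and Tachikawa \cite{BPT}. The off-shell equivalence with $c$-extremization follows, for arbitrary fibre and arbitrary fluxes. The analogous statement for $a$-maximization was extended beyond toric geometry, by different methods, in \cite{Eager}.

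In section \ref{sec:exist} we solve the PDE. For every $X$ we show that all fluxes in an open cone containing the universal anti-twist are realized by smooth solutions. In this range \eqref{introG} therefore computes the central charge or entropy of an actual supergravity background. Section \ref{sec:counter} shows that the conjecture of \cite{BGMS} is nevertheless false, for both the twist and the anti-twist. We close in section \ref{sec:disc} with what remains open. Appendix \ref{app} derives the linearization of the PDE.

\section{GK geometry over a spindle}\label{sec:setup}

\subsection{Conventions}

An {\it off-shell geometry} on $Y=Y_{2n+1}$, $n\geq3$, has a nowhere vanishing vector field $\xi$ and a transverse K\"ahler form $J$, with Ricci form $\rho$ and scalar curvature $R$. It also has a one-form $\eta$ and a transverse $(n,0)$-form $\Psi$ of unit norm, with
\begin{equation}\label{offshell}
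\eta(\xi)=1\,,\qquad \dd\eta=\rho\,,\qquad \nabla\Psi=\ii\,\eta\otimes\Psi\,.
\end{equation}
We have normalized $\xi$ so that $\Psi$ has unit charge. The R-symmetry vector of \cite{BGMS} is $b_1\xi$, with $b_1=2/(n-2)$. The geometry is a {\it solution} if
\begin{equation}\label{PDE}
E\equiv\Box R-\tfrac12R^2+R_{ab}R^{ab}=0\,,\qquad R>0\,.
\end{equation}
For $n=3,4$ a solution gives a supersymmetric AdS$_3$ or AdS$_2$ background \cite{Kim,KimPark,GK}.

Let $k$ be a holomorphic Killing vector with $\iota_kJ=\dd\mu(k)$ and $\mathcal{L}_k\Psi=\ii w(k)\Psi$. On $(n,0)$-forms $\mathcal{L}_k-\nabla_k=-\frac{\ii}{2}\Box\mu(k)$, and so
\begin{equation}\label{ricmom}
w(k)-\eta(k)=-\tfrac12\Box\mu(k)\,.
\end{equation}

The supersymmetric action, the constraint, and the flux $N_\Sigma\in\mathbb{Z}$ through a codimension two cycle $\Sigma$ are given by \cite{CGMS}
\begin{equation}\label{extremal}
S_{\rm SUSY}=\int_Y\frac{\eta\wedge\rho\wedge J^{n-1}}{b_1(n-1)!}\,,\quad
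\int_Y\eta\wedge\rho^2\wedge J^{n-2}=0\,,\quad
\nu_nN_\Sigma=\int_\Sigma\frac{\eta\wedge\rho\wedge J^{n-2}}{b_1(n-2)!}\,,
\end{equation}
where $\nu_n$ is a constant. One extremizes $S_{\rm SUSY}$ over $\xi$ and $[J]$, imposing the constraint and holding the fluxes fixed. The trial central charge for $n=3$ is $\mathscr{Z}=48\pi^2\nu_3^{-2}S_{\rm SUSY}$. The trial entropy for $n=4$ is $\mathscr{S}=8\pi^2\nu_4^{-3/2}S_{\rm SUSY}$.

\subsection{The fibration as a quotient}

Throughout, $X$ is a compact, simply connected Sasaki-Einstein manifold of dimension $2n-1$. Let $T$ be a maximal torus of its Sasakian automorphism group, with Lie algebra $\ft$, and let $w\in\ft^*$ be the charge of the holomorphic volume form on the cone. We scale the contact form $\kappa$ so that the transverse K\"ahler-Einstein metric $g_X$ has K\"ahler form and Ricci form both equal to $\dd\kappa$. The Reeb vector $b_*$ then has $w(b_*)=1$, and the analogue of \eqref{ricmom} is
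\begin{equation}\label{ricmomX}
w(k)-\kappa(k)=\tfrac12\Box_X\kappa(k)\,,\qquad k\in\ft\,.
\end{equation}

Let $M=S^3\times X$, where $S^3=\{|z_+|^2+|z_-|^2=1\}$. The torus $\hat T=U(1)^2\times T$ acts on $M$, and all tensors below are invariant under it. Its Lie algebra is $\hat\ft=\R e_+\oplus\R e_-\oplus\ft$, where $e_\pm$ rotates the phase $\phi_\pm$ of $z_\pm$. We write $e^\pm$ for the dual covectors and extend $w$ by $w(e_\pm)=1$.

The fibrations of \cite{BGMS} are labelled by coprime integers $m_\pm>0$, a lattice vector $p\in\ft$, and a sign $\sigma$, which is $+1$ for the twist and $-1$ for the anti-twist. They are the quotients $Y=M/U(1)$ by the circle generated by
\begin{equation}\label{zeta}
\zeta=s_+e_++s_-e_-+\frac{p}{m_+m_-}\,,\qquad s_+\equiv\frac1{m_+}\,,\quad s_-\equiv\frac{\sigma}{m_-}\,,\qquad w(\zeta)=0\,.
\end{equation}
The last condition is the supersymmetry condition $w(p)=-\sigma m_+-m_-$. It will be important to allow {\it real} values of $m_\pm$ and $p$. In that case a geometry on $Y$ means one on $M$ that is transverse to the two-dimensional foliation spanned by $\zeta$ and $\xi$, with $\eta(\zeta)=0$.

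The azimuthal angle of the spindle is $\varphi=\phi_+/s_+-\phi_-/s_-$. For $\xi\in\hat\ft$ with $w(\xi)=1$, put $\eps\equiv\dd\varphi(\xi)$. There are unique $b^\pm\in\ft$ such that
\begin{equation}\label{bpm}
\xi=b^\pm\pm\eps s_\pm e_\pm\quad\mathrm{mod}\ \zeta\,.
\end{equation}
In the notation of \cite{BGMS}, $\eps=b_0/b_1$ and $b^\pm=b^{(\pm)}/b_1$. As there, we take $\eps\neq0$ unless stated otherwise.

Let $I\subset S^3$ be the arc on which $z_\pm$ are real and non-negative. The slice $I\times X$ has boundary $X^+-X^-$, where $X^\pm$ is the copy of $X$ at $z_\pm=0$. For a $(2n+1)$-form $\gamma$ with $\iota_\zeta\gamma=0$ we have
\begin{equation}\label{intY}
\int_Y\gamma=2\pi\int_{I\times X}\iota_{s_+e_+}\gamma\,,
\end{equation}
and for real parameters this is our definition of $\int_Y$. It is a fixed multiple of $\int_M\theta\wedge\gamma$ for any $\theta$ with $\theta(\zeta)=1$, so integration by parts is valid.

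Vectors in $\ft$ are tangent to the slice, so we may replace $s_+e_+$ in \eqref{intY} by $\xi/\eps$. Stokes' theorem then gives the block lemma of \cite{BGMS}: for a closed basic form $\Gamma$,
\begin{equation}\label{lemma}
\int_Y\eta\wedge\dd\eta\wedge\Gamma=\frac{2\pi}{\eps}\left(\int_{X^+}\eta\wedge\Gamma-\int_{X^-}\eta\wedge\Gamma\right).
\end{equation}

\section{Gravitational blocks for a general fibre}\label{sec:blocks}

\subsection{Equivariant classes}

A class $\beta\in H\equiv H^2_T(X;\R)$ is represented by a pair $(\omega,\mu)$. Here $\omega$ is a closed two-form, and $\mu:X\to\ft^*$ satisfies $\dd\mu(k)=\iota_k\omega$. Two pairs are equivalent if they differ by $(\dd\gamma,-\gamma(\cdot))$ for a one-form $\gamma$. Since $H^1(X;\R)=0$, there are dual exact sequences
\begin{equation}
0\to\ft^*\to H\to H^2(X;\R)\to0\,,\qquad 0\to\fb\to\fg\to\ft\to0\,,
\end{equation}
where $\fg\equiv H^*$, and $\fb\equiv H_2(X;\R)$ is the space of baryonic symmetries. We write $\bar\Delta\in\ft$ for the image of $\Delta\in\fg$, and $w(\Delta)$ for $w(\bar\Delta)$.

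Let $b\in\ft$ be nowhere vanishing and choose $\eta$ with $\eta(b)=1$. Taking $\gamma=\mu(b)\eta$, we see that every class has a representative with $\mu(b)=0$, and its two-form is basic. For $u\in\ft^*$ this two-form is $u(b)\dd\eta$. In this way $H/\Ann(b)$ is identified with the basic cohomology $H^2_B$, where $\Ann(b)\subset\ft^*$ is the annihilator of $b$. Using such representatives we define
\begin{equation}\label{bracket}
\langle\beta_1\cdots\beta_{n-1}\rangle_b\equiv\frac1{(2\pi)^n}\int_X\eta\wedge\omega_1\wedge\dots\wedge\omega_{n-1}\,,\qquad V(b,\alpha)\equiv\langle\alpha^{n-1}\rangle_b\,.
\end{equation}
These do not depend on the choices, and are smooth in $b$. Up to a numerical factor $V$ is the master volume.

For comparison, suppose that $X$ is toric, with toric vectors $v_a$ vanishing on submanifolds $X_a$. Then $\fg$ has the basis
\begin{equation}\label{toricbasis}
\hat v_a(\beta)\equiv\mu(v_a)|_{X_a}\,,
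\end{equation}
and we write $\Delta=\sum_a\Delta_a\hat v_a$, so that $\bar\Delta=\sum_a\Delta_av_a$. The dual basis of $H$ consists of $2\pi$ times the Poincar\'e duals of the $X_a$.

\subsection{The block}

Following the toric construction of \cite{HZ25a,HZ25b}, we take a Legendre transform of $V$. For $\Delta\in\fg$ with $\bar\Delta$ nowhere vanishing, and $\alpha\in H$, let
\begin{equation}\label{Phi}
\Phi(\Delta,\alpha)\equiv\frac{(n-1)\Delta(\alpha)-V(\bar\Delta,\alpha)}{n-2}\,.
\end{equation}
We call $\Delta$ and $\alpha$ {\it conjugate} if $\partial_\alpha\Phi=0$, that is, if
\begin{equation}\label{conj}
\Delta(\beta)=\langle\beta\,\alpha^{n-2}\rangle_{\bar\Delta}\qquad\text{for all }\beta\in H\,.
\end{equation}
The block is the critical value,
\begin{equation}\label{F}
F(\Delta)\equiv\Phi(\Delta,\alpha)=V(\bar\Delta,\alpha)=\Delta(\alpha)\,.
\end{equation}

We call a conjugate pair {\it regular} if the form $\langle\beta\beta'\alpha^{n-3}\rangle_{\bar\Delta}$ is non-degenerate on $H^2_B$. This holds whenever $\alpha$ is a transverse K\"ahler class, by Poincar\'e duality and the hard Lefschetz theorem in basic cohomology \cite{EKA}. For $n=3$ the condition does not involve $\alpha$, and \eqref{conj} is linear. In particular, every $\Delta$ with $\pm\bar\Delta$ in the Reeb cone then has a regular conjugate.

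Near a regular pair, restrict $\alpha$ to a fixed complement of $\Ann(\bar\Delta)$. The implicit function theorem then solves \eqref{conj} smoothly for $\alpha$, and $F$ always denotes this local branch. It obeys
\begin{equation}\label{dF}
\dd F=\partial_\Delta\Phi\,,\qquad \dd F|_\fb=\frac{n-1}{n-2}\,\alpha|_\fb\,.
\end{equation}
Note that $\alpha|_\fb$ is the ordinary de Rham class of $\alpha$.

Finally, $V(rb,\alpha)=V(b,\alpha)/r$ for any real $r\neq0$. Hence $r\Delta$ is conjugate to $|r|^{2/(n-2)}\alpha$, and
\begin{equation}\label{homog}
F(r\Delta)=\mathrm{sign}(r)\,|r|^qF(\Delta)\,,\qquad q\equiv\frac n{n-2}\,.
\end{equation}

\subsection{Equivariant fluxes}

On $M$ we have $\hat H\equiv H^2_{\hat T}(M;\R)=\R e^+\oplus\R e^-\oplus H$. Using representatives with $\mu(\zeta)=\mu(\xi)=0$, and any $\eta$ with $\eta(\xi)=1$ and $\eta(\zeta)=0$, we define
\begin{equation}
\langle\beta_1\cdots\beta_n\rangle_\xi\equiv\frac1{(2\pi)^{n+1}}\int_Y\eta\wedge\omega_1\wedge\dots\wedge\omega_n\,.
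\end{equation}
The class $w$ is represented by $(\dd\eta,w-\eta)$, and $J$ lifts to a class $\alpha\in\hat H$. All the quantities in \eqref{extremal} are thus contained in
\begin{equation}
S(\xi,\alpha)\equiv\langle w\,\alpha^{n-1}\rangle_\xi\,,\qquad \cN(\beta)\equiv\langle w\,\beta\,\alpha^{n-2}\rangle_\xi\,.
\end{equation}

Write $\beta=\lambda_+e^++\lambda_-e^-+\beta_X$. Since $e_\pm$ vanishes on $X^\pm$, every representative has $\mu(e_\pm)=\lambda_\pm$ there. Then \eqref{bpm} gives
\begin{equation}\label{mub}
\mu(b^\pm)|_{X^\pm}=\mp\eps s_\pm\lambda_\pm\,.
\end{equation}
The restriction of $\omega$ to $X^\pm$ is therefore the $b^\pm$-basic representative of
\begin{equation}\label{betapm}
\beta^\pm\equiv\beta_X\pm\eps s_\pm\lambda_\pm u^\pm\,,
\end{equation}
where $u^\pm\in\ft^*$ is any covector with $u^\pm(b^\pm)=1$. The lemma \eqref{lemma} now reads
\begin{equation}\label{SNblocks}
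S=\frac{V(b^+,\alpha^+)-V(b^-,\alpha^-)}{\eps}\,,\qquad
\cN(\beta)=\frac{\Delta^+(\beta^+)-\Delta^-(\beta^-)}{\eps}\,,
\end{equation}
where we have defined
\begin{equation}\label{Deltapm}
\Delta^\pm\equiv\langle\ \cdot\ (\alpha^\pm)^{n-2}\rangle_{b^\pm}\in\fg\,.
\end{equation}
In particular, $\cN(e^\pm)=s_\pm(2\pi)^{-n}\int_{X^\pm}\eta\wedge\dd\eta\wedge J^{n-2}$.

The constraint in \eqref{extremal} is $\cN(w)=0$. Equivalently, $\cN$ vanishes on $\Ann(\zeta)$, so that its image in $\hat\ft$ is a multiple of $\zeta$. As in \cite{BGMS} we take the flux $N$ through $X$ to be positive, and we rescale $J$ to make this multiple equal to one. The constraint and the flux conditions then combine into
\begin{equation}\label{flux}
\boxed{\;\cN=\fP\equiv(s_+,s_-,\fp)\,,\qquad \fp\in\fg\,,\qquad \bar\fp=\frac{p}{m_+m_-}\;}
\end{equation}
Indeed $\hat H/\Ann(\zeta)=H^2(Y;\R)$, and the flux through the cycle dual to $\omega/2\pi$ is $N\fP(\beta)$. The fluxes can be quantized precisely when $\fp$ is rational. The vector $\fp$ realizes the suggestion of \cite{BGMS} that flavour and baryonic charges be combined equivariantly.

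The physical K\"ahler form is $tJ$, where $(2\pi)^nt^{n-2}=b_1(n-2)!\,\nu_nN$. Hence $S_{\rm SUSY}=2\pi\nu_nNtS/(n-1)$, and
\begin{equation}\label{phys}
\mathscr{Z}=12N^2S\quad(n=3)\,,\qquad \mathscr{S}=\frac{4\sqrt2\,\pi}{3}N^{3/2}S\quad(n=4)\,.
\end{equation}
In the toric case the fluxes and R-charges of \cite{BGMS} are $M_a=N\fp_a$ and $R_a^\pm=2\Delta_a^\pm$.

\subsection{Eliminating the K\"ahler class}\label{sec:elim}

For fixed $\fP$ define the affine space
\begin{equation}\label{A}
\cA\equiv\{(\Delta^+,\Delta^-,\eps)\ |\ \Delta^+-\Delta^-=\eps\fp\,,\ \ w(\Delta^+)=1-\eps s_+\}\,.
\end{equation}
It maps onto the space of R-symmetry vectors by $\xi=\bar\Delta^++\eps s_+e_+$ mod $\zeta$. The fibres are the baryonic directions, along which $\Delta^+$ and $\Delta^-$ shift by the same element of $\fb$. Let $G$ be the function \eqref{introG} on $\cA$.

Take $\beta=e^\pm$, and then $\beta\in H$, in \eqref{SNblocks}. We see that \eqref{flux} holds if and only if $\bar\Delta^\pm=b^\pm$ and $\Delta^+-\Delta^-=\eps\fp$. A solution $(\xi,\alpha)$ of \eqref{flux} thus defines a point of $\cA$, with $\Delta^\pm$ conjugate to $\alpha^\pm$. These pairs are regular for any off-shell geometry, since $J$ restricts to a transverse K\"ahler form on $X^\pm$. We now prove that whenever they are regular,
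\begin{equation}\label{main}
\boxed{\;G=S\,,\qquad \dd G=-\frac1{n-2}\,\partial_\xi S\;}
\end{equation}
where $\partial_\xi S$ is taken at fixed $\alpha$.

The first equation follows from \eqref{F} and \eqref{SNblocks}. For the second, note from \eqref{betapm} that $\Delta^+(\alpha^+)-\Delta^-(\alpha^-)=\eps\,\fP(\alpha)$ at {\it every} point of $\cA$ and for {\it every} $\alpha$. We therefore have the identity
\begin{equation}
\frac{(n-1)\fP(\alpha)-S(\xi,\alpha)}{n-2}=\frac{\Phi(\Delta^+,\alpha^+)-\Phi(\Delta^-,\alpha^-)}{\eps}\,.
\end{equation}
Differentiate along $\cA$ at fixed $\alpha$. The variations of $\alpha^\pm$ drop out because $\partial_\alpha\Phi=0$, and \eqref{dF} gives \eqref{main}.

It follows that $G$ is stationary in the baryonic directions. By \eqref{dF}, this just says that $J$ has the same de Rham class on the two polar fibres.

Conversely, suppose that $G$ is stationary along $\fb$ at a point where $\Delta^\pm$ have regular conjugates $\alpha^\pm$. Then $\alpha^+-\alpha^-\in\ft^*$, and we may set
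\begin{equation}\label{converse}
\alpha=\alpha^++\frac{(\alpha^+-\alpha^-)(b^-)}{\eps s_-}\,e^-\,.
\end{equation}
By \eqref{betapm} this class restricts to $\alpha^\pm$ modulo $\Ann(b^\pm)$, so it solves \eqref{flux}. Thus {\it imposing the constraint and the flux conditions is the same as extremizing $G$ over the baryonic directions}. The stationary points of $G$ on $\cA$ are then extrema of the supersymmetric action.

We will also need the relation between $\partial_\xi S$ and the PDE, which goes back to \cite{CGMS}. Let $\xi\to\xi+tk$ with $w(k)=0$. We may take $\eta\to\eta/(1+t\eta(k))$, and then to first order each basic representative changes by $t\,\dd(\mu(k)\eta)$. For an off-shell geometry this gives
\begin{equation}
(2\pi)^{n+1}\partial_kS=\int_Y\eta\wedge\left[-2\eta(k)\,\rho\wedge J^{n-1}+(n-1)\mu(k)\,\rho^2\wedge J^{n-2}\right].
\end{equation}
We have $n\rho\wedge J^{n-1}=\frac12RJ^n$ and $n(n-1)\rho^2\wedge J^{n-2}=(\frac14R^2-\frac12R_{ab}R^{ab})J^n$. Using \eqref{ricmom} and integrating by parts, we find
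\begin{equation}\label{futaki}
\partial_kS=-\int_Y\frac{\mu(k)E\ \eta\wedge J^n}{2n(2\pi)^{n+1}}\,,\qquad
(n-1)\,\cN(w)=-\int_Y\frac{E\ \eta\wedge J^n}{2n(2\pi)^{n+1}}\,.
\end{equation}
In particular, every solution of \eqref{PDE} gives a stationary point of $G$.

\section{AdS$_3$ solutions and $c$-extremization}\label{sec:anomaly}

\subsection{The block is the 't Hooft anomaly}

Set $n=3$. We first state the result of \cite{BPT} in our normalization; it was rederived by anomaly inflow in \cite{BBMW}. Pick any invariant five-form $\vol$ on $X$ with integral $(2\pi)^3$. The Abelian symmetries of AdS$_5\times X$ correspond to pairs $(k,\Omega)$, where $k\in\ft$ and $\Omega$ is an invariant three-form, modulo exact forms, with $\dd\Omega=\iota_k\vol$. At large $N$ the cubic anomaly of such a symmetry is $3N^2C$, where
\begin{equation}\label{C}
C\equiv\frac1{(2\pi)^3}\int_X\Omega\wedge\iota_k\Omega\,.
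\end{equation}
This cubic form is unchanged under $(\vol,\Omega)\to(\vol+\dd\Gamma,\Omega-\iota_k\Gamma)$, so it does not depend on the choice of $\vol$. For toric $X$ it equals $\sum_{a<b<c}|\det(v_a,v_b,v_c)|\Delta_a\Delta_b\Delta_c$.

We identify a pair $(k,\Omega)$ with the element $\Delta\in\fg$ given by
\begin{equation}\label{pairing}
\Delta(\beta)=\frac1{(2\pi)^3}\int_X\left[\Omega\wedge\omega+\mu(k)\vol\right].
\end{equation}
This depends only on the class $\beta$, because $\int\Omega\wedge\dd\gamma=\int\iota_k\vol\wedge\gamma=\int\gamma(k)\vol$. It is unaffected by the shift above, because $\int\mu(k)\dd\Gamma=-\int\iota_k\omega\wedge\Gamma=\int\iota_k\Gamma\wedge\omega$. Every $k$ occurs, since $H^4(X;\R)=0$. Moreover $\bar\Delta=k$, and for $k=0$ the map is Poincar\'e duality. Hence \eqref{pairing} is an isomorphism, and $C$ is a cubic form on $\fg$.

Now let $\Delta$ be conjugate to $\alpha$. Put $b=\bar\Delta$, and let $J$ be a basic representative of $\alpha$. We choose
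\begin{equation}
\vol=\eta\wedge\dd\eta\wedge J\,,\qquad \Omega=\eta\wedge J\,.
\end{equation}
Equation \eqref{conj} with $\beta\in\ft^*$ shows that $\vol$ has integral $(2\pi)^3$. Also $\dd\Omega=\dd\eta\wedge J=\iota_b\vol$, so $(b,\Omega)$ is an allowed pair. Evaluating \eqref{pairing} on representatives with $\mu(b)=0$ and comparing with \eqref{conj}, we see that this pair is $\Delta$. Finally $\iota_b\Omega=J$, and hence
\begin{equation}\label{FC}
\boxed{\;C(\Delta)=\frac1{(2\pi)^3}\int_X\eta\wedge J^2=F(\Delta)\;}
\end{equation}
This proves \eqref{introC}.

In terms of $R^\pm=2\Delta^\pm$ and $b_0=2\eps$ we now have
\begin{equation}\label{ctrial}
12N^2G=\frac{\mathrm{tr}(R^+)^3-\mathrm{tr}(R^-)^3}{b_0}\,,\qquad R^+-R^-=b_0\fp\,,\qquad w(R^+)=2-\frac{b_0}{m_+}\,.
\end{equation}
This is the trial central charge found by integrating the four-dimensional anomaly polynomial over the spindle \cite{D3,HHZ21}. By \eqref{phys} and section \ref{sec:elim}, {\it for every $X_5$ and every choice of flux, $\mathscr{Z}$ is the field theory trial central charge extremized over the baryonic directions}.

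As a corollary, the central charge of any such solution with quantized flux is rational, even if $X$ is irregular. Indeed, for a rational Reeb vector and rational classes, \eqref{bracket} is a rational multiple of an intersection number on a quotient orbifold. So $C$ takes rational values at the rational points of an open set, and has rational coefficients. Then $G$ is a quadratic polynomial with rational coefficients, and its stationary value is rational.

\subsection{Example: non-toric del Pezzo fibres}\label{sec:dP}

Let $X$ be the canonical circle bundle over the del Pezzo surface $dP_k$, with $4\leq k\leq8$. Here $T=U(1)$, and the intersection form identifies $\fg$ with $H=H^2(dP_k;\R)$, with $w=c_1$. From \eqref{conj} the conjugate of $\Delta$ is $(c_1\cdot\Delta)\Delta$. Thus $F=(c_1\cdot\Delta)(\Delta\cdot\Delta)$, which is the del Pezzo anomaly of \cite{BPT}.

Decompose
\begin{equation}
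\fp=\frac{P\,c_1}{9-k}+B\,,\qquad \frac{\Delta^++\Delta^-}{2}=\frac{r\,c_1}{9-k}+y\,,
\end{equation}
with $B$ and $y$ orthogonal to $c_1$. Then $P=-s_+-s_-$ and $r=1-\frac12\eps(s_+-s_-)$. We measure the baryonic flux by $\tau\equiv-(9-k)B\cdot B/P^2\geq0$. Extremizing over $y$ gives $y=-rB/P$, and
\begin{equation}
G=\frac{P}{9-k}\left[(3+\tau)r^2+\tfrac14(1-\tau)P^2\eps^2\right].
\end{equation}
For the anti-twist, extremizing over $\eps$ then gives the central charge
\begin{equation}\label{cdP}
c=\frac{3(3+\tau)(1-\tau)(m_+-m_-)^3}{(9-k)\,m_+m_-\left[m_+^2+(1+\tau)m_+m_-+m_-^2\right]}\,N^2\,.
\end{equation}
At $\tau=0$ this is the result of \cite{D3}, with $a_{\rm 4d}=27N^2/(4(9-k))$. The next section shows that, for each $m_+>m_-$, the solutions exist for all sufficiently small $\tau$.

\section{Existence near the universal anti-twist}\label{sec:exist}

For a Reeb vector $b$ with $w(b)=1$ define
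\begin{equation}\label{vb}
v(b)\equiv\langle w^{n-1}\rangle_b=\frac1{(2\pi)^n}\int_X\frac{\kappa\wedge(\dd\kappa)^{n-1}}{\kappa(b)^n}\,,\qquad
\Delta_S(b)\equiv\frac{\langle\ \cdot\ w^{n-2}\rangle_b}{v(b)}\,,
\end{equation}
and let $\Delta_*\equiv\Delta_S(b_*)$. The universal anti-twist has flux
\begin{equation}\label{P0}
\fP_0=\left(\frac1{m_+}\,,\ -\frac1{m_-}\,,\ \Big(\frac1{m_-}-\frac1{m_+}\Big)\Delta_*\right),\qquad m_+>m_->0\,.
\end{equation}
Our existence result is the following.

\begin{quote}
{\it Let $X$ be any compact, simply connected Sasaki-Einstein manifold of dimension $2n-1\geq5$. There is an open cone $\mathcal{U}$ in the space of fluxes $\{\fP\in\hat H^*\,|\,\fP(w)=0\}$, containing \eqref{P0} for all real $m_+>m_->0$, such that every $\fP\in\mathcal{U}$ is the flux of a smooth solution of \eqref{PDE}. The rays for which $Y$ is a smooth compact manifold with quantized flux are dense in $\mathcal{U}$.}
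\end{quote}

If $X$ is irregular, the vector $\zeta$ determined by \eqref{P0} never generates a circle, so the universal anti-twist itself gives no compact $Y$. It does give a solution on $M$, and that is all we need.

Rescaling $\fP$ by a positive constant, and $\eps$ by its inverse, changes neither the foliation nor $J$. It is therefore enough to work in a neighbourhood of each $\fP_0$. We follow the strategy of LeBrun and Simanca \cite{LS}, used for this PDE on a fixed orbifold in \cite{ALL}. The new steps are to move the foliation, and to remove the finite-dimensional obstruction by means of \eqref{main}.

\subsection{The unperturbed solution}\label{sec:seed}

We first write the known local solution \cite{GKW,GK,D3,M2} globally on $M$. For $m_-<\eps<m_+$ let $r_\pm\equiv1-\eps/m_\pm$, so that $r_-<0<r_+<1$. With $q$ as in \eqref{homog}, define
\begin{equation}
g(\eps)\equiv\frac{r_+^q+|r_-|^q}{\eps}\,.
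\end{equation}
Differentiating,
\begin{equation}
\eps^2g'=q\left[|r_-|^{q-1}\Big(1-\frac{2r_-}n\Big)-r_+^{q-1}\Big(1-\frac{2r_+}n\Big)\right].
\end{equation}
This is negative at $\eps=m_-$ and positive at $\eps=m_+$. Its derivative is $\eps(\eps g)''$, which is positive since $q>1$. So $g$ has exactly one stationary point $\eps_0$, and $g''(\eps_0)>0$. We set $\eps=\eps_0$ for the rest of this subsection.

Let $x_\pm\equiv(1-2r_\pm/n)^{-1}$, so that $0<x_-<1<x_+<q$. The condition $g'=0$ says that $A\equiv nx_\pm^{n-2}/(2r_\pm^2)$ is the same for both signs. Define
\begin{equation}
\Theta(x)\equiv\frac{2x}n-\frac{A(x-1)^2}{x^{n-1}}\,,\qquad
h(x)\equiv1-\frac{(x^{n-1}\Theta)'}{2x^{n-1}}=\frac{A(x-1)}{x^{n-1}}\,.
\end{equation}
Then $\Theta(x_\pm)=0$ and $h(x_\pm)=1/r_\pm$. Also $\Theta>0$ on $(x_-,x_+)$, because $x^n/(x-1)^2$ increases on $(0,1)$ and decreases on $(1,q)$.

On $M$ put $x=x_-|z_+|^2+x_+|z_-|^2$ and $\vartheta=\kappa+\dd\phi_++\dd\phi_--\dd\varphi/\eps$. The solution is
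\begin{equation}\label{seed}
\dd s^2_T=x\,g_X+\frac{\dd x^2}{\Theta}+\Theta\,\vartheta^2\,,\qquad J_0=\dd(x\vartheta)\,,\qquad \eta_0=\frac{\dd\varphi}{\eps}+h\vartheta\,.
\end{equation}
It is transverse to $\zeta_0=s_+e_++s_-e_--(s_++s_-)b_*$ and $\xi_0=r_+b_*+\eps s_+e_+$, both of which are annihilated by $\vartheta$.

The coefficient of $\dd\phi_\pm$ in $\vartheta$ is $r_\pm/(r_\pm-1)=2/\Theta'(x_\pm)$. This is the condition for the metric to be smooth at $z_\pm=0$. The coefficient of $\dd\phi_\pm$ in $\eta_0$ vanishes at $x_\pm$, so $\eta_0$ is smooth as well.

The metric is of Calabi type, and the standard formulas give
\begin{equation}
\rho=\dd(h\vartheta)=\dd\eta_0\,,\qquad R=\frac{2A}{x^{n-1}}>0\,,\qquad
\Box=x^{1-n}\partial_x\,x^{n-1}\Theta\,\partial_x+x^{-1}\Box_X\,,
\end{equation}
the last on invariant functions. Hence
\begin{equation}
x^{n-1}E=\left[x^{n-1}\Theta R'-2(n-1)x^{n-2}h^2\right]'=\left[-\frac{4(n-1)A}{n}\right]'=0\,.
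\end{equation}
The moment map is $\mu(k)=-x\vartheta(k)$, up to a constant. Using \eqref{ricmomX} we find $\frac12\Box(x\vartheta(k))=w(k)-\eta_0(k)$ for all $k\in\hat\ft$, which is \eqref{ricmom}.

On $X^\pm$ we have $\eta_0=\kappa/r_\pm$ and $J_0=x_\pm\dd\kappa$. Since $x_\pm^{n-2}/r_\pm^2=2A/n$ at both poles, one constant rescaling of $J_0$ gives $\Delta^\pm=r_\pm\Delta_*$ in \eqref{Deltapm}. We make this rescaling. The flux is then \eqref{P0}.

\subsection{Perturbing the extremal problem}\label{sec:finite}

We claim that $\Delta_*$ is a non-degenerate maximum of $F$ on the hyperplane $w=1$. Use the coordinates $\Delta=\Delta_S(b)+B$, with $B\in\fb$. At $B=0$ the conjugate class is $\alpha=v(b)^{-1/(n-2)}w$, so
\begin{equation}
F|_{B=0}=v(b)^{-1/(n-2)}\,,\qquad \partial_BF|_{B=0}=0\,,
\end{equation}
by \eqref{F} and \eqref{dF}. The Hessian thus has no mixed terms.

The $b$ directions are governed by volume minimization \cite{MSY}. By \eqref{vb} the Hessian of $v$ is positive definite. Integrating \eqref{ricmomX} shows that $b_*$ is stationary on $w=1$.

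In the $B$ directions, \eqref{conj} gives $B=(n-2)\langle\ \cdot\ \delta\alpha\,\alpha^{n-3}\rangle_{b_*}$ to first order. As $w(B)=0$, the class $\delta\alpha$ is primitive. It has type $(1,1)$, since positive transverse Ricci curvature implies $H^{2,0}_B=0$. For $B\neq0$, equation \eqref{dF} and the Hodge-Riemann relations \cite{EKA} then give
\begin{equation}
F''(B,B)=(n-1)\langle(\delta\alpha)^2\alpha^{n-3}\rangle_{b_*}<0\,.
\end{equation}
This proves the claim.

For the flux $\fP_0$, parametrize $\cA$ by $\Delta^\pm=r_\pm(\eps)\Delta_*+y$ with $w(y)=0$. From \eqref{homog},
\begin{equation}
G=F(\Delta_*)\,g(\eps)+\frac{r_+^{q-2}+|r_-|^{q-2}}{2\eps}\,F''(y,y)+O(y^3)\,.
\end{equation}
So $(\eps,y)=(\eps_0,0)$ is a non-degenerate stationary point. By the implicit function theorem it persists for all $\fP$ near $\fP_0$.

Let $\zeta$ be the image of $\fP$ in $\hat\ft$. Equations \eqref{converse} and \eqref{main} now provide $\xi$ and $\alpha$, depending smoothly on $\fP$, with
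\begin{equation}\label{finitesolved}
\cN=\fP\,,\qquad \partial_\xi S=0\,.
\end{equation}
At $\fP_0$ the class $\alpha$ has the same restrictions to $X^\pm$ as the class of $J_0$. By \eqref{betapm} and \eqref{bpm}, their difference is an element of $\hat\ft^*$ annihilating $\zeta_0$ and $\xi_0$. So $J_0$ is a basic representative of $\alpha$ at $\fP_0$.

\subsection{Perturbing the foliation}\label{sec:fol}

We next construct an off-shell geometry with the data $(\zeta,\xi,\alpha)$. We fix a CR structure and move the vector fields transverse to it, as is done in Levi-K\"ahler reduction \cite{ACGL} (see also \cite{Barbaro}).

Let $D=\ker\kappa\cap\ker\eta_0\subset TM$. This is complementary to the span of $\zeta_0$ and $\xi_0$, because $\kappa(\zeta_0)\neq0$, $\eta_0(\zeta_0)=0$ and $\eta_0(\xi_0)=1$. It therefore inherits the complex structure of \eqref{seed}. Both $\dd\kappa$ and $\dd\eta_0$ have type $(1,1)$, so $D^{0,1}$ is closed under Lie brackets. It is also $\hat T$-invariant. Hence it defines a transverse complex structure for the foliation spanned by any nearby $\zeta$ and $\xi$.

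Every class in $H$ has a representative whose two-form is $b_*$-basic and of type $(1,1)$. We can thus represent $\alpha$ by a pair $(\omega,\mu)$, smooth in $\fP$, in which $\omega-J_0$ is the pull-back of a small form of this kind. Let $\theta'$ and $\eta'$ be the one-forms that vanish on $D$ and are dual to $\zeta$ and $\xi$. Set
\begin{equation}
J\equiv\omega+\dd\left[\mu(\zeta)\,\theta'+\mu(\xi)\,\eta'\right].
\end{equation}
This is closed and basic for the new foliation, and it represents $\alpha$. On $D$ the second term is a pointwise combination of $\dd\kappa$ and $\dd\eta_0$, so $J$ has type $(1,1)$. It is close to $J_0$, and hence positive. The same holds for
\begin{equation}
J_f\equiv J+\ii\partial\bar\partial f\,,
\end{equation}
where $f$ is any sufficiently small $\hat T$-invariant function on $M$.

Let $\mu_f$ be the moment map of $J_f$, with $\mu_f(\zeta)=\mu_f(\xi)=0$. The pair $(\rho,-\frac12\Box\mu_f)$ is the equivariant curvature of the transverse Levi-Civita connection on $\Lambda^nD^{1,0}$. This equivariant line bundle does not depend on $\fP$ or $f$, so neither does the class of the pair. By section \ref{sec:seed} that class is $w$.

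There is therefore a one-form $\eta$ satisfying $\dd\eta=\rho$ and \eqref{ricmom}. In particular $\eta(\zeta)=0$ and $\eta(\xi)=1$. The connection $\nabla-\ii\eta$ on $(n,0)$-forms is flat, and $M$ is simply connected, so it has a parallel section $\Psi$. By \eqref{ricmom} this has charge $w$, and is thus invariant under $\zeta$. Each $J_f$ therefore defines an off-shell geometry \eqref{offshell}.

\subsection{Solving the PDE}

Let $L$ be the linearization of $f\mapsto E(J_f)$ at $\fP_0$ and $f=0$. Appendix \ref{app} shows that $L$ is symmetric, with leading term $-\frac12\Box^3$, and that
\begin{equation}\label{positive}
\int_Yf\,Lf\ \eta_0\wedge J_0^n=\int_Y\left(4\,|\nabla_{\bar b}f_{ab}|^2+2R\,|f_{ab}|^2\right)\eta_0\wedge J_0^n\,.
\end{equation}
Here $f_{ab}$ is the $(2,0)$ part of the Hessian. This positivity for $R>0$ was found, on K\"ahler orbifolds, in \cite{ALL}.

On invariant functions, $\Box$ agrees to leading order with the Laplacian of the metric $\dd s^2_T+\kappa^2+\eta_0^2$ on $M$. So $L$ is the restriction of an elliptic operator on $M$ that commutes with $\hat T$. Let $\cK$ be its kernel on invariant functions. Then $L$ is an isomorphism between the orthogonal complements of $\cK$ in the invariant H\"older spaces $C^{6,1/2}$ and $C^{0,1/2}$.

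By \eqref{positive}, $\cK$ consists of the invariant Killing potentials. We claim that
\begin{equation}\label{kernel}
\cK=\R\oplus\{x\,\kappa(k)\ |\ k\in\ft\}\,,
\end{equation}
that is, constants and moment maps of $T$. These functions clearly lie in $\cK$.

Conversely, let $f\in\cK$. The locus $z_+=0$ is complex and totally geodesic, with transverse metric proportional to $g_X$. So $f$ restricts there to a $T$-invariant Killing potential on $X$. Such a potential equals $\kappa(k)$ for an infinitesimal Sasakian automorphism $k$ commuting with $T$, and $k\in\ft$ because $T$ is maximal. After subtracting $x\kappa(k)/x_+$, we may assume that $f$ vanishes on $z_+=0$.

By invariance under $e_+$, we then have $\dd f=0$ on this locus, and the Hessian of $f$ at a chosen point of it is a multiple of $|\dd z_+|^2$. Subtracting a multiple of $x-x_+$ removes this Hessian. The Killing vector of $f$ now vanishes at a point together with its first derivative. It thus vanishes everywhere, which proves \eqref{kernel}.

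The implicit function theorem now gives, for each $\fP$ near $\fP_0$, a small function $f$ such that
\begin{equation}\label{EinK}
E(J_f)\in\cK\,.
\end{equation}
It depends continuously on $\fP$, and is smooth by elliptic regularity.

It remains to show that $E(J_f)=0$. Equations \eqref{finitesolved} and \eqref{futaki} say that $E(J_f)$ is orthogonal, in the measure $\eta\wedge J_f^n$, to the constants and to $\mu_f(k)$ for $w(k)=0$. Since $\mu_f(\xi)=0$, the same is true for every $k\in\hat\ft$. Consider the square matrix that pairs a basis of $\cK$ with the functions $1$ and $\mu_f(k_i)$, where $k_i$ is a basis of $\ft$. By \eqref{kernel} it is invertible at $\fP_0$, and by continuity it is invertible nearby. Together with \eqref{EinK} this forces
\begin{equation}
\boxed{\;E(J_f)=0\;}
\end{equation}
The condition $R>0$ is open, so we have solved \eqref{PDE}.

\subsection{Smoothness and flux quantization}

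The quotient $Y$ is smooth if the groups $\mathbb{Z}_{m_\pm}$, embedded in $T$ by $p$, act freely on $X$. The $T$ action has finitely many isotropy groups. Each is a proper subgroup, because $b_*$ has no zeros, and so lies in the kernel of a non-trivial character $\chi_j$. For prime $m_\pm$ it is enough that $\chi_j(p)\neq0$ mod $m_\pm$ for all $j$.

Fix a ray in $\mathcal{U}$, and write $w=I_Xw_0$ with $w_0$ a primitive character. By the prime number theorem in arithmetic progressions, we can approximate $m_-/m_+$ by a ratio of large distinct primes, both congruent to $1$ mod $I_X$. We then choose a lattice vector $p$ with $w(p)=m_+-m_-$, such that $\zeta$ approximates the required direction. The vector $p$ is large, so a bounded shift does not spoil this.

If $\chi_j$ is proportional to $w$, then $\chi_j(p)\neq0$ mod $m_\pm$ for large primes. For the remaining $\chi_j$, fix a lattice vector $p'\in\ker w$ on which none of them vanishes. Each condition $\chi_j(p+lp')\neq0$ mod $m_\pm$ excludes just one residue class of $l$, so some bounded $l$ satisfies all of them.

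Finally, approximate $\fp$ by a rational vector lying over the resulting $p/(m_+m_-)$. All fluxes are integers for suitable $N$. This proves the density statement.

\section{Positive R-charges are not sufficient}\label{sec:counter}

The conjecture in section 10 of \cite{BGMS} concerns toric $X_5$. It states that an extremum of the action is realized by a solution if and only if $R_a^+>0$ and $\sigma R_a^->0$ for all $a$. We now show that these conditions are not sufficient, even when the central charge is positive and $Y_7$ is smooth.

\subsection{A family of extrema}

Let $X=L^{1,11,3}$, whose toric diagram has vertices $(9,3)$, $(0,1)$, $(0,0)$, $(1,0)$. The edges are primitive, so $X$ is smooth. The toric vectors obey $v_1-3v_2+11v_3-9v_4=0$. Put $Q=(1,3,11,9)$ and $\Delta_a=Q_ay_a$. In the variables $y$ the baryonic direction is $(1,-1,1,-1)$, we have $w(\Delta)=Q\cdot y$, and
\begin{equation}
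C=297\,W(y)\,,\qquad W(y)\equiv y_1y_2y_3+y_1y_2y_4+y_1y_3y_4+y_2y_3y_4\,.
\end{equation}

The stationary points of $G$ are the solutions of
\begin{equation}\label{crit}
\dd C(\Delta^+)-\dd C(\Delta^-)=2\left[C(\Delta^+)-C(\Delta^-)\right]w\,.
\end{equation}
Indeed, variations at fixed $\eps$ show that the left hand side is a multiple $\Lambda w$. The remaining direction in $\cA$ is $(\Delta^+-\Delta_*,\Delta^--\Delta_*,\eps)$. Since $G$ is homogeneous of degree two, its derivative in this direction is $2G-\Lambda/\eps$.

Let $u=(7,5,-3,-1)$, so that $\sum_au_a=8$ and $u_a=8-Q_a$. For $t>7$ take
\begin{equation}\label{ansatz}
y_a^+=\lambda\,(t+u_a)\,,\qquad y_a^-=\sigma\lambda\,(t-u_a)\,.
\end{equation}
Expanding in $t$ gives
\begin{equation}
\begin{gathered}
\partial_aW(t+u)-\partial_aW(t-u)=4t\,Q_a\,,\qquad Q\cdot(t\pm u)=24t\mp20\,,\\
W(t\pm u)=4t^3-20t\pm(24t^2-104)\,.
\end{gathered}
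\end{equation}
Equation \eqref{crit} therefore fixes $\lambda$, and $w(\Delta^\pm)=1\mp\eps s_\pm$ then fixes $\eps>0$ and the spindle:
\begin{equation}
\begin{aligned}
\text{twist:}&\qquad \lambda=\frac{t}{24t^2-104}\,,&\qquad \frac{m_+}{m_-}&=\frac{5t+26}{5t-26}\,,\\
\text{anti-twist:}&\qquad \lambda=\frac1{4t^2-20}\,,&\qquad \frac{m_+}{m_-}&=\frac{t+6}{t-6}\,.
\end{aligned}
\end{equation}
In both cases $R_a^+>0$, $\sigma R_a^->0$ and $G=594\lambda^2t/\eps>0$. By section \ref{sec:elim} these are extrema of the supersymmetric action. Two members of the family are:
\begin{center}
\begin{tabular}{c|c|c}
 & twist, $t=52/3$ & anti-twist, $t=17/2$\\ \hline
$(m_+,m_-)$ & $(13,7)$ & $(29,5)$\\
$p_a\equiv m_+m_-\fp_a$ & $(7,15,-33,-9)$ & $(1,3,11,9)$\\
$R^+_a$ & $(73,201,473,441)/615$ & $(31,81,121,135)/269$\\
$\sigma R^-_a$ & $(31,111,671,495)/615$ & $(3,21,253,171)/269$\\
$c/N^2$ & $2376/1435$ & $3564/39005$
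\end{tabular}
\end{center}
Both have smooth $Y_7$. To see this, note that $p$ acts on the four circles $X_a\cap X_{a+1}$ with weights of the form $Q_{b+1}p_b+Q_bp_{b+1}$. These are $(36,66,-396,54)$ and $(6,66,198,18)$ respectively, and are coprime to $m_\pm$.

For these fluxes $G$ has no other stationary point. Indeed, with $\Delta^0=\frac12(\Delta^++\Delta^-)$ we have $G=\dd C(\Delta^0)\cdot\fp+\frac14\eps^2C(\fp)$. In the variables $y$ the flux is proportional to $u$ for the twist, and to $(1,1,1,1)$ for the anti-twist. At these two vectors $W$ equals $-104$ and $4$, and its Hessian has determinant $5008$ and $-48$. So $G$ is a non-degenerate quadratic form in $(\Delta^0,\eps)$. Its stationary points on the affine hyperplane $\cA$ lie on one line through the origin, and there is at most one.

\subsection{A three-cycle of zero volume}

Suppose that a toric solution with these fluxes exists, with $\eps\neq0$. By section \ref{sec:elim} its $\Delta^\pm$ are given by \eqref{ansatz}. Let $\mu$ be the moment map of $J$, with $\mu(\zeta)=\mu(\xi)=0$. Consider the $H$-valued function on $M$
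\begin{equation}
\ell\equiv\alpha_X-\mu|_\ft\,,\qquad \Delta(\ell)\equiv297\sum_a\ell_ay_a\,.
\end{equation}
Let $O$ be the circle $X_3\cap X_4$. By \eqref{toricbasis} we have $\ell_3=\ell_4=0$ on $I\times O$.

On $X^\pm$, equations \eqref{mub} and \eqref{betapm} give $\Delta^\pm(\ell)=\Delta^\pm(\alpha^\pm)=C(\Delta^\pm)$. Also $\ell|_\fb=\frac12\dd C(\Delta^\pm)|_\fb$, by \eqref{dF}. At the two ends of $I\times O$ these conditions read
\begin{equation}
y_1\ell_1+y_2\ell_2=W(y)\,,\qquad \ell_1-\ell_2=y_2y_4-y_1y_3\,,
\end{equation}
with $y=y^\pm$. The unique solution is $\ell_1=y_4(y_2+y_3)$, $\ell_2=y_3(y_1+y_4)$. Substituting \eqref{ansatz}, we find at {\it both} ends
\begin{equation}
\ell_1=2\lambda^2(t^2-1)\,,\qquad \ell_2=2\lambda^2(t^2-9)\,.
\end{equation}
Thus $\mu(k)$ takes the same value at the two ends, for every $k\in\ft$.

On the other hand, $S^3\times O$ is a component of the fixed locus of $v_3$ and $v_4$. It is therefore a transverse complex curve, on which $J$ is non-degenerate. Choose $k\in\ft$ non-zero on $O$. Over the interior of $I$ the tangent space of $S^3\times O$ is spanned by $\zeta$, $\xi$, $k$ and the tangent to $I$, because $\eps\neq0$. So $\dd\mu(k)=\iota_kJ$ does not vanish along $I$, and $\mu(k)$ is strictly monotonic. This is a contradiction. The sign of $J$ was not used, so the conclusion does not depend on any orientation convention.

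It remains to exclude a solution with $\eps=0$. In that case $b^+=b^-\equiv b$, and the components $\Delta_a$ of \eqref{Deltapm} are proportional to the volumes of the $X_a$. They all have the same sign, because by \eqref{ricmom} each $v_a$ rotates the normal line of $X_a$ with weight $w(v_a)=+1$. Their sum is one, so $b$ lies in the Reeb cone. By \eqref{lemma} and continuity, $\langle w^2e^+\rangle_\xi=s_+v(b)\neq0$.

We can therefore move $\xi$ slightly to $\eps\neq0$ and restore the constraint by adding a small multiple of $e^+$ to $\alpha$. After rescaling $\alpha$, equation \eqref{flux} holds with a nearby $\fp$. Now apply \eqref{main} and let the perturbation tend to zero. We have $\partial_\xi S\to0$ by \eqref{futaki}, and $G$ is polynomial in $\Delta^0$, $\eps$ and $\fp$. The limit is thus a stationary point of $G$ with $\eps=0$, contradicting uniqueness. Hence {\it no toric solution has these fluxes}.

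\section{Discussion}\label{sec:disc}

The block formula with general fluxes, and its agreement with $c$-extremization, do not rely on toric geometry. The trial R-charges live in $H^2_T(X)^*$, and baryonic extremization expresses the fact that the K\"ahler form has one de Rham class on all the fibres. The field theory input in section \ref{sec:anomaly} is the holographic anomaly of \cite{BPT}, which was matched there to quiver gauge theories for toric and del Pezzo geometries. For $X_7$ we have no field theory derivation of $F$.

Our existence result is perturbative. It allows the fluxes to move in every flavour and baryonic direction, but it gives no estimate of the size of $\mathcal{U}$, and it does not cover the twist.

The examples of section \ref{sec:counter} fail because of a cycle that extends along the spindle, whose volume is not among the polar R-charges. A correct existence criterion must at least require the class \eqref{converse} to be K\"ahler on all of $Y$. We do not know whether that is sufficient in the toric case, or whether a stability condition of the kind discussed in \cite{ALL} is also needed.

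\appendix

\section{The linearized equation}\label{app}

We derive \eqref{positive} by a local computation, so that it applies to foliations. We work in a unitary frame. Subscripts on functions denote covariant derivatives, and repeated indices $a,\bar a$ are summed. Let $\Box_0=\frac12\Box=\nabla_a\nabla_{\bar a}$ and $\sS=\frac12R$. Then
\begin{equation}
\tfrac14E=\Box_0\sS-\tfrac12\sS^2+\tfrac12R_{a\bar b}R_{b\bar a}\,.
\end{equation}
Under $\delta g_{a\bar b}=f_{a\bar b}$ we have $\delta R_{a\bar b}=-(\Box_0f)_{a\bar b}$ and $\delta\sS=-\Box_0^2f-R_{a\bar b}f_{b\bar a}$. Hence
\begin{equation}\label{deltaE}
\tfrac14\delta E=\Box_0\delta\sS-\sS\,\delta\sS-\sS_{a\bar b}f_{b\bar a}-R_{b\bar a}(\Box_0f)_{a\bar b}-R_{b\bar a}R_{a\bar c}f_{c\bar b}\,.
\end{equation}

Put $U_a\equiv\nabla_{\bar b}f_{ab}=(\Box_0f)_a+R_{a\bar b}f_b$. The Ricci and Bianchi identities give
\begin{equation}\label{ids}
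\begin{aligned}
\nabla_{\bar a}U_a&=-\delta\sS+\sS_{\bar b}f_b\,,\\
R_{b\bar a}\nabla_{\bar b}U_a&=R_{b\bar a}(\Box_0f)_{a\bar b}+R_{b\bar a}R_{a\bar c}f_{c\bar b}+\tfrac12(R_{a\bar b}R_{b\bar a})_{\bar c}f_c\,,\\
\Box_0(\sS_{\bar b}f_b)&=(\Box_0\sS)_{\bar b}f_b+\sS_{\bar a}U_a+\sS_{\bar a\bar b}f_{ab}+\sS_{a\bar b}f_{b\bar a}\,.
\end{aligned}
\end{equation}
Integrating by parts, the Hermitian operator with quadratic form $\int(|U_a|^2+\sS|f_{ab}|^2)$ is
\begin{equation}
\mathcal{P}f=\left[-\Box_0\nabla_{\bar a}U_a-\sS_{\bar a}U_a-R_{b\bar a}\nabla_{\bar b}U_a\right]+\left[\sS\,\nabla_{\bar a}U_a+2\sS_{\bar a}U_a+\sS_{\bar a\bar b}f_{ab}\right].
\end{equation}
On substituting \eqref{ids}, the terms $\sS_{\bar a}U_a$ and $\sS_{\bar a\bar b}f_{ab}$ cancel. Comparison with \eqref{deltaE} leaves
\begin{equation}
4\,\mathcal{P}f=\delta E-E_{\bar b}f_b\,.
\end{equation}
On a solution $E=0$, so $L=4\mathcal{P}$. This operator is symmetric, has leading term $-\frac12\Box^3$, and satisfies \eqref{positive}.

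\end{document}
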